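# Short Proofs for Criss-Cross Insertion and Deletion Correcting Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A criss-cross deletion removes one row and one column, at unknown positions, from an $n\times n$ array. Bitar, Welter, Smagloy, Wachter-Zeh and Yaakobi proved that binary codes with an explicit decoder can correct this error, or the corresponding insertion, with $2n+4\log n+7+2\log e$ redundant bits. They also proved that $2n-3+2\log n$ bits are necessary.

We derive both statements from one observation: a deleted column misses one half of the array. In our code, a single received entry identifies that half, and two calls to a one-dimensional decoder recover the codeword. A union bound shows that redundancy $2n+3\log n+5$ suffices for every $n\ge10$. We also give short proofs of the two other theorems of Bitar et al., on the equivalence of insertions and deletions and on explicit encoding. The only external result used is Tenengolts' single-deletion code.

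## I. Introduction

Insertions and deletions model the loss of synchronization in storage and communication systems. For words, Levenshtein [2] proved that correcting either type of error is the same problem, and that the binary Varshamov–Tenengolts (VT) codes correct one such error. Tenengolts [3] extended these codes to larger alphabets.

Bitar et al. [1] studied the analogous problem for arrays. A lost row alone is a one-dimensional deletion over a large alphabet, and so is a lost column. When both are lost, each deletion damages the symbols needed to locate the other. The main theorem of [1] states that explicitly decodable codes nevertheless exist within $2\log n+O(1)$ bits of a sphere-packing bound. Its proof uses two overlapping VT-coded strips and an alternating sequence. It distinguishes several cases for deletions and for insertions, and it counts the overlap of the strips separately.

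Later work improved the redundancy. Chee, Hagiwara and Vu [6] reached $2n+2\log n+O(\log\log n)$, as reported in [7]. Sun and Ge [7] reached $2n+2\log n+O(1)$. In the binary case they first confine both deletions to short intervals and then resolve the remaining ambiguity. Liu et al. [8] gave a code for alphabet size $q\ge3$, whose gap to the lower bound is linear in $n$ for fixed $q$.

Li, Sun and Ge [9] determined the optimal redundancy up to $o(1)$. Their first construction labels the rows in a way that is invariant under column permutations. Its decoder is short. However, showing that adjacent labels differ takes two exponential moment estimates and an anti-concentration argument, and the resulting binary bound is stated for $n>10^5$.

The aim of this paper is to simplify the proofs of the theorems of [1]. We use a different code, whose redundancy is below that of [1] but about $\log n$ above the optimum. We protect the rows of the left half and of the right half separately. One half escapes the column deletion, so it has suffered an ordinary row deletion and reveals its position. Four fixed entries tell the decoder which half this is. The halves do not overlap, and adjacent half-rows coincide with exponentially small probability, so counting the codewords takes only a union bound.

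Several ingredients come from earlier work.

- Parity lines, fixed marker patterns and VT-coded strips with distinct neighbors appear in [1]; see also [4].
- Our order of decoding (marker, row, column) is that of [8].
- Finishing with a one-dimensional code on whole rows or columns is done in [7], [9]. The second construction of [9] also keeps two sequences of which one survives, in order to supply a syndrome.

Further credits are given where the ideas are used.

Section II fixes notation and Section III lists the results. Sections IV and V prove the equivalence and the bound. Section VI presents the code, Section VII adds an encoder, and Section VIII concludes.

## II. Definitions and Preliminaries

Let $\Sigma_q=\{0,\dots,q-1\}$, $q\ge2$, with addition modulo $q$, and let $[n]=\{1,\dots,n\}$. We write $\log$ for $\log_2$. Removing row $i$ and column $j$ from an array $\mathbf X$ gives $\mathbf X^{i,j}$.

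The *deletion ball* $\mathbb D_{t_r,t_c}(\mathbf X)$ consists of the arrays obtained from $\mathbf X$ by removing $t_r$ rows and $t_c$ columns. The *insertion ball* $\mathbb I_{t_r,t_c}(\mathbf X)$ consists of the arrays $\mathbf Z$ with $\mathbf X\in\mathbb D_{t_r,t_c}(\mathbf Z)$.

**Definition 1.** A code $\mathcal C\subseteq\Sigma_q^{n\times n}$ *corrects $(t_r,t_c)$-criss-cross deletions* (*insertions*) if the deletion (insertion) balls of its codewords are pairwise disjoint. We omit $(t_r,t_c)$ when it equals $(1,1)$. The *redundancy* of $\mathcal C$ is $n^2-\log_q|\mathcal C|$.

**Definition 2.** Fix a width $m$ with $1\le m\le n/2$. The *strips* $\mathbf L$ and $\mathbf R$ of $\mathbf X$ are its first and last $m$ columns, each read as a word of $n$ rows. The strip $\mathbf T$ is its first $m$ rows, read as a word of $n$ columns. A word is *proper* if no two consecutive symbols are equal.

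Suppose that $\mathbf y$ results from deleting the $i$-th symbol of a proper word $\mathbf x$ of length $n$. Then $\mathbf x$ and $\mathbf y$ determine $i$: it is the first position where they differ, or $n$ if there is none.

The *syndrome* of a word $\mathbf x=(x_1,\dots,x_n)$ over an ordered alphabet is
$$\operatorname{syn}(\mathbf x)=\sum_{k\in[n-1]:\ x_k\le x_{k+1}}k \pmod n .$$

**Lemma 1** (Tenengolts [3]). *A word $\mathbf x\in\{0,\dots,Q-1\}^n$ can be recovered after one deletion or one insertion, given $\operatorname{syn}(\mathbf x)$ and $\sum_kx_k \bmod Q$. The decoder uses $O(n)$ comparisons and additions.*

Our symbols are vectors over $\Sigma_q$. We read them as base-$q$ integers with the first entry most significant. Let $\mathcal{VT}_n(a)$ be the set of words of $n$ such vectors whose syndrome is $a$ and whose componentwise sum is zero. The length of the vectors will be clear from the context.

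The componentwise sum of a received word reveals the deleted or inserted symbol, and hence the integer sum required in Lemma 1. Thus $\mathcal{VT}_n(a)$ corrects one deletion or one insertion (cf. [7, Cor. 1]). We call this procedure *VT decoding*.

## III. Main Results

Each of the following statements implies its counterpart in [1].

*Equivalence* (Theorem 2). Correcting $(t_r,t_c)$-criss-cross deletions is equivalent to correcting $(t_r,t_c)$-criss-cross insertions. The case $t_r=t_c$ is [1, Thm. 1, Cor. 2].

*Lower bound* (Corollary 6). For $n\ge41$, a $q$-ary code correcting a criss-cross deletion has at most $2.2\,q^{(n-1)^2}/n^2$ codewords. As $n\to\infty$, the constant can be replaced by $1+o(1)$. The corresponding constants in [1, Thm. 11, Cor. 12] are $3.225$ and $2+o(1)$.

*Code construction* (Theorem 7, Corollary 8). For $n\ge10$ there is a $q$-ary code with explicit deletion and insertion decoders and redundancy at most $2n+3\log_qn+5$. The bound of [1, Thm. 13, Cor. 14] is $2n+4\log n+7+2\log e$, for $q=2$ and $n$ a power of two. (We quote it as it appears in the abstract and the proof there.) The powers of two below $10$ are covered at the end of Section VI.

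*Explicit encoder* (Theorem 9). For $q=2$ and $n\ge16$, an explicit encoder achieves redundancy $2n+4\lceil\log n\rceil+15$. The encoder of [1, Thm. 18], which requires a power of two $n\ge16$, has the bound $2n+9\log n+12+2\log e$.

## IV. Equivalence between Insertion and Deletion Correction

The next theorem is proved in [1], [4], [5] by induction, through chains of intermediate arrays. Induction can be avoided by applying the familiar alignment of two words to the rows and to the columns at the same time.

**Theorem 2.** *Let $0\le t_r,t_c<n$. The $(t_r,t_c)$-deletion balls of $\mathbf X,\mathbf Y\in\Sigma_q^{n\times n}$ intersect if and only if their $(t_r,t_c)$-insertion balls do.*

*Proof.* Let $\mathbf Z$ lie in both insertion balls. It contains $\mathbf X$ on some index set $I\times J$ and $\mathbf Y$ on some $I'\times J'$. Since $|I\cap I'|\ge n-t_r$ and $|J\cap J'|\ge n-t_c$, the two copies share an $(n-t_r)\times(n-t_c)$ subarray.

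Conversely, let $\mathbf D$ lie in both deletion balls. Match the row of $\mathbf X$ and the row of $\mathbf Y$ that produce the same row of $\mathbf D$. List the matched pairs in order, one item per pair. In each gap, including the two ends, list the unmatched rows of $\mathbf X$ that belong there, followed by those of $\mathbf Y$. The list has $n+t_r$ items. The rows of $\mathbf X$ and $\mathbf Y$ occur in order on sets of positions $I$ and $I'$, and $I\cap I'$ consists of the matched pairs. Define $J,J'\subseteq[n+t_c]$ in the same way for the columns.

Write $\mathbf X$ on $I\times J$ and $\mathbf Y$ on $I'\times J'$. There is no conflict, since both put $\mathbf D$ on the overlap $(I\cap I')\times(J\cap J')$. Filling the other cells with zeros gives an array in both insertion balls. ∎

## V. Upper Bound on the Cardinality

Let $n\ge3$ and $1\le m\le n/2$, and let $\mathcal C\subseteq\Sigma_q^{n\times n}$ correct a criss-cross deletion. Call an array *good* if its strips $\mathbf L,\mathbf R,\mathbf T$ are proper, and *bad* otherwise.

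As in [1], we pack the balls of the good codewords. As in [9], we count the bad codewords through their outputs. Reading only undamaged strips removes the need to compare shifted rows or to count words with intersecting deletion balls.

**Lemma 3.** *If $\mathbf X$ is good, the $n(n-m)$ arrays $\mathbf X^{i,j}$ with $i>m$ are distinct.*

*Proof.* We recover $(i,j)$ from $\mathbf X$ and $\mathbf X^{i,j}$. The first $m$ rows of $\mathbf X^{i,j}$ are $\mathbf T$ without its $j$-th symbol, which determines $j$. Column $j$ misses $\mathbf L$ or $\mathbf R$. That strip appears at the corresponding side of $\mathbf X^{i,j}$ without its $i$-th symbol, which determines $i$. ∎

**Lemma 4.** *The code $\mathcal C$ has at most $3n\,q^{(n-1)^2-m}$ bad codewords.*

*Proof.* Fix one of the $3(n-1)$ pairs of consecutive positions in a strip. The two symbols occupy a $2\times m$ or $m\times2$ block. Fix a row $i$ and a column $j$ that miss this block. If the two symbols of $\mathbf X$ are equal, they are still equal in $\mathbf X^{i,j}$, which leaves at most $q^{(n-1)^2-m}$ possibilities for $\mathbf X^{i,j}$. The map $\mathbf X\mapsto\mathbf X^{i,j}$ is injective on $\mathcal C$, so summing over the pairs proves the claim. ∎

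**Theorem 5.** *The code $\mathcal C$ satisfies*
$$|\mathcal C|\le\frac{q^{(n-1)^2}}{n^2}\left(\frac n{n-m}+\frac{3n^3}{q^m}\right).$$

*Proof.* The deletion balls are disjoint, so by Lemma 3 there are at most $q^{(n-1)^2}/(n(n-m))$ good codewords. Add the bound of Lemma 4. ∎

**Corollary 6.** *For $n\ge41$ we have $|\mathcal C|\le2.2\,q^{(n-1)^2}/n^2$, so the redundancy exceeds $2n-3+2\log_qn$. As $n\to\infty$, we have $|\mathcal C|\le(1+o(1))\,q^{(n-1)^2}/n^2$.*

*Proof.* For $m=\lfloor n/2\rfloor$, the bracket in Theorem 5 is at most $2+3n^32^{-(n-1)/2}$. This expression decreases for $n\ge9$ and is below $2.2$ at $n=41$. The redundancy bound follows from $\log_q2.2<2$. For $m=\lceil4\log_qn\rceil$, the bracket tends to $1$. ∎

The asymptotic constant $1$ was first obtained in [9], with a smaller error term.

## VI. Construction

This section proves the main theorem. Running times are for fixed $q$.

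**Theorem 7.** *The code $\mathcal C_n(a,b,c)$ of Construction 1 corrects a criss-cross deletion or a criss-cross insertion. Both decoders are explicit and run in time $O(n^2)$.*

**Corollary 8.** *For $n\ge10$ and $m=\lfloor n/2\rfloor$, some $\mathcal C_n(a,b,c)$ has redundancy at most $2n+3\log_qn+5$.*

### A. The Construction

Let $n\ge4$ and $p=\lfloor n/2\rfloor$, and fix a strip width $m\le p$. The case to keep in mind is $m=p$, where $\mathbf L$ and $\mathbf R$ are the two halves of the array. Narrower strips are used in Section VII.

**Construction 1.** For $a,b,c\in\{0,\dots,n-1\}$, let $\mathcal C_n(a,b,c)$ consist of the arrays $\mathbf X\in\Sigma_q^{n\times n}$ with the following properties.

- **(C1)** $X_{1,p}=X_{2,p}=0$ and $X_{1,p+1}=X_{2,p+1}=1$. We call these four entries the *marker*.
- **(C2)** Every row and every column sums to zero.
- **(C3)** $\mathbf L$ and $\mathbf R$ are proper.
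- **(C4)** $\mathbf L$, $\mathbf R$ and the word of the $n$ columns of $\mathbf X$ have syndromes $a$, $b$ and $c$, respectively.

By (C2), the three words in (C4) lie in $\mathcal{VT}_n(a)$, $\mathcal{VT}_n(b)$ and $\mathcal{VT}_n(c)$.

### B. Decoder

*Proof of Theorem 7.*

*a) Deletions.* Let $\mathbf Y=\mathbf X^{i,j}$ be received.

1. *Choose a strip.* The entry $Y_{1,p}$ comes from row $1$ or $2$ of $\mathbf X$. It comes from column $p$ if $j>p$, and from column $p+1$ otherwise. So if $Y_{1,p}=0$, the first $m$ columns of $\mathbf Y$ are $\mathbf L$ without its $i$-th symbol. If $Y_{1,p}=1$, the last $m$ columns are $\mathbf R$ without its $i$-th symbol.
2. *Restore the row.* VT decode this strip. Since it is proper, we learn $i$. Insert the negative of the sum of the rows of $\mathbf Y$ at position $i$. By (C2), the result is $\mathbf X$ without column $j$.
3. *Restore the column.* VT decode the word of columns to obtain $\mathbf X$.

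*b) Insertions.* Let $\mathbf Z$ be received, where $\mathbf X=\mathbf Z^{i,j}$. Run the VT insertion decoder on the first $m$ columns of $\mathbf Z$ with syndrome $a$, and on the last $m$ columns with syndrome $b$. Whenever the output is proper, record the positions whose deletion produces it. These positions form a run of equal symbols, and the run has length at most two because the output is proper. Column $j$ misses at least one of the two inputs, so $i$ is among the at most four recorded positions.

For each recorded position, delete that row of $\mathbf Z$ and let the VT insertion decoder with syndrome $c$ delete a column. Discard the trial unless it produces a codeword in this way. The trial with position $i$ produces $\mathbf X$. Any codeword produced has $\mathbf Z$ in its insertion ball, so it equals $\mathbf X$ by part a) and Theorem 2.

Each decoder performs a bounded number of VT decodings and membership tests, and each of these takes time $O(n^2)$. ∎

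**Example 1.** For $q=2$, $n=4$ and $m=2$, consider
$$\mathbf X=\left[\begin{array}{cc|cc}0&\mathbf 0&\mathbf 1&1\\1&\mathbf 0&\mathbf 1&0\\0&1&0&1\\1&1&0&0\end{array}\right]\in\mathcal C_4(0,0,2),\qquad \mathbf Y=\mathbf X^{2,1}=\begin{bmatrix}0&\mathbf 1&1\\1&0&1\\1&0&0\end{bmatrix}.$$
Since $Y_{1,2}=1$, we read the right strip $(3,1,0)$. It decodes to $(3,2,1,0)$, so $i=2$. After the row $010$ is inserted there, the columns read $(3,12,10)$, and they decode to $(5,3,12,10)$.

### C. Redundancy of the Code

*Proof of Corollary 8.* Let $\mathcal A$ be the set of arrays satisfying (C1) and (C2). Take any row $r\ge3$ and any column $s\in\{1,n\}$. The entries outside row $r$, column $s$ and the marker can be chosen freely, and (C2) then has exactly one solution. Hence $|\mathcal A|=q^{(n-1)^2-4}$, and the free entries of a uniformly random $\mathbf X\in\mathcal A$ are independent and uniform.

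Consider symbols $k$ and $k+1$ of $\mathbf L$ or of $\mathbf R$. Choose $r\notin\{1,2,k,k+1\}$ and $s$ outside that strip. For $k\ge2$, symbol $k+1$ consists of free entries, so it equals symbol $k$ with probability $q^{-m}$. For $k=1$ the probability is at most $q^{1-m}$, because the strip contains at most one marker column. Thus (C3) fails with probability at most
$$2\left(q^{1-m}+(n-2)q^{-m}\right)\le 2n\,2^{-\lfloor n/2\rfloor}.\tag{1}$$
The right side is below $3/4$ for $n=10$ and $n=11$, and it decreases when $n$ grows by two.

So at least $|\mathcal A|/4$ arrays satisfy (C1)–(C3). They are divided among $n^3$ codes, one of which has redundancy at most
$$(2n-1)+4+\log_q4+3\log_qn\le2n+3\log_qn+5.\qquad∎$$

*Remark.* The binary bound of [1] also holds for the powers of two below $10$. For $n\le4$ it exceeds $n^2$, so one codeword suffices. For $n=8$, the bound (1) equals $1$. However, the events for $k=1$ and $k=3$ in $\mathbf L$ occur together with probability $2^{-7}$, so (C3) holds with probability at least $2^{-7}$. This gives redundancy at most $15+4+7+9=35$, while the bound of [1] exceeds $37$.

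## VII. Construction with Explicit Encoder

In this section $q=2$, $n\ge16$ and $\ell=\lceil\log n\rceil$.

**Theorem 9.** *There is a binary code that corrects a criss-cross deletion or insertion, has an explicit encoder and explicit decoders, and has redundancy $2n+4\ell+15$.*

### A. Construction

We use Construction 1 with $m=\ell$ and $a=b=0$, and we store $c$ twice below the marker. Call rows $3,\dots,\ell+2$ of columns $p$ and $p+1$ the *header*. Let $\mathcal E_n$ be the set of arrays that, for some $c$, lie in $\mathcal C_n(0,0,c)$ and carry the binary expansion of $c$ in both columns of the header. Our code is a subset of $\mathcal E_n$.

We have $p\ge\ell+3$. This is clear for $n=16$, and for $\ell\ge5$ it follows from $p\ge2^{\ell-2}$. Hence columns $p-1,\dots,p+3$ lie between the two strips.

We set the syndrome of a strip by choosing where to insert a reserved symbol. This device is used in [9], and the same fact underlies Levenshtein's perfect permutation codes [10].

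**Lemma 10.** *One can explicitly and invertibly encode $(n-2)\ell-5$ bits into a proper word of $\mathcal{VT}_n(0)$ over $\Sigma_2^\ell$.*

*Proof.* Let $Q=2^\ell\ge n$. Since
$$(n-2)\log\frac Q{Q-3}\le\frac{3(n-2)}{n-3}\log e<5,$$
the message can be written with $n-2$ digits in base $Q-3$. Put $x_0=0$. For $k\in[n-2]$, let the $k$-th digit select $x_k$ among the $Q-3$ smallest vectors outside
$$\{0,\ x_{k-1},\ x_1+\dots+x_{k-1}\}.$$
Then every nonempty partial sum is nonzero. Hence $x_{n-1}=x_1+\dots+x_{n-2}$ differs from both $0$ and $x_{n-2}$. The word $(x_1,\dots,x_{n-1})$ is therefore proper, has sum zero, and does not contain the symbol $0$.

Inserting $0$ in each of the $n$ possible places gives $n$ distinct proper words of sum zero. They share a subsequence of length $n-1$, so no two lie in the same code $\mathcal{VT}_n(a)$. Exactly one of them therefore has syndrome $0$, and we output it. To invert the map, delete the symbol $0$ and read off the digits. ∎

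### B. Encoder

1. Encode $\mathbf L$ and $\mathbf R$ by Lemma 10.
2. Write the marker, set $X_{1,p-1}=1$ and $X_{1,p+2}=0$, and fill the header with zeros. Put message bits in all remaining cells outside row $n$ and column $p+3$.
3. Use column $p+3$ to give rows $1,\dots,n-1$ even weight. Then use row $n$ to give the columns between the strips even weight. All columns now have even weight, and therefore so does row $n$.
4. Compute the syndrome $c$ of the word of columns and write it in both columns of the header. If its binary expansion has odd weight, flip $X_{n,p}$ and $X_{n,p+1}$.

Step 4 adds the same even-weight vector to two columns, so it preserves (C2). It also preserves the syndrome. Indeed, columns $p-1,\dots,p+2$ begin with $1,0,1,0$, and these bits decide every comparison that involves column $p$ or $p+1$. Thus the output lies in $\mathcal E_n$. The message can be read from the strips and from the message cells of Step 2.

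### C. Decoder

Steps 1 and 2 of the deletion decoder do not use $c$, and they return $\mathbf X$ without one column. Column $p$ of this array is column $p$ or $p+1$ of $\mathbf X$. We read $c$ from it and run Step 3. Hence $\mathcal E_n$ corrects a criss-cross deletion.

For an insertion, the candidate rows are also found without $c$. Once the correct row is removed, column $p$ of $\mathbf X$ is in position $p$ or $p+1$. For each candidate row we therefore try the values of $c$ read in these two positions, and we accept only members of $\mathcal E_n$. As before, $\mathbf X$ is accepted, and by Theorem 2 no other array is.

### D. Redundancy

The number of message bits is
$$2\big((n-2)\ell-5\big)+(n-1)(n-2\ell-1)-2\ell-6=n^2-(2n+4\ell+15).$$
This proves Theorem 9. Since $\ell<\log n+1$ and $\log n\ge4$, the redundancy is below $2n+9\log n$. ∎

## VIII. Conclusion

A strip that the deleted column misses suffers only a one-dimensional error. This observation yields both the sphere-packing bound and an explicitly decodable code, with constants better than those of [1]. Protecting two strips instead of one costs a third VT syndrome, which accounts for the gap of $\log n+O(1)$ between Construction 1 and the optimal redundancy determined in [9].
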